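\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Remark}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\mS}{\mathcal S}
\newcommand{\mB}{\mathcal B}
\newcommand{\mW}{\mathcal W}
\newcommand{\mK}{\mathcal K}
\newcommand{\mR}{\mathcal R}
\newcommand{\mE}{\mathcal E}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Inv}{Inv}

\title[Automorphic functionals over global fields]{Automorphic functionals for minimal representations over an arbitrary global field}
\author{Claude}
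\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Gurevich and Kazhdan computed the automorphic functional on the minimal representation of a split group of type $D$ or $E$ over function fields of odd characteristic and positive genus. We compute it over every global field, for more models, and with all boundary terms given by explicit integrals. In particular we obtain unconditional formulas for $E_6$, $E_7$ and $E_8$ over number fields.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Groups}
Throughout, $F$ is any global field and $\A$ is its adele ring. Consider a split simply connected group $G$ of type $D_n$ ($n\ge4$) or $E_n$, and a maximal parabolic subgroup $P=LV$ attached to a simple root $\beta$. We call $(G,L)$ an \emph{$S$-pair} if $V$ is abelian, and an \emph{$H$-pair} if $G$ has type $E$ and $V$ is a Heisenberg group. In both cases $\beta$ is an end of the Dynkin diagram. Let $d\geq1$ be its distance from the branch node $b$. The neighbor $\beta_1$ of $\beta$ determines a maximal Levi subgroup $M_1$ of $G_1=[L,L]$.

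\subsection{Local theory}
By the minimal representation $\Pi_v$ of $G(F_v)$ we mean the irreducible spherical representation with the subregular parameter $\rho-\omega_b$. At an archimedean place we take all smooth vectors. It has a model $\mS(X(F_v))$ in functions on a variety $X$. These models go back to Kazhdan and Savin \cite{KS} for $H$-pairs and to Savin \cite{Sa} for $S$-pairs; see \cite{DS,KoS} for archimedean fields.

Let $Y$ be the cone of non-zero highest weight vectors in the dual of $V/[V,V]$. For an $S$-pair $X=Y$. For an $H$-pair each $\phi\in\mS(X(F_v))$ has a boundary value $\iota(\phi)$, which is a function on $Y(F_v)$.

\subsection{Global theory}
The sum $\theta_X(\phi)=\sum_{x\in X(F)}\phi(x)$ is not $G(F)$-invariant on the adelic model $\mS(X(\A))$. The problem is to find the terms that complete it to an invariant functional $\theta_{G,L}$.

\subsubsection{Earlier work}
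Kazhdan and Polishchuk \cite{KP} found the general shape of this functional in the Heisenberg model. Over number fields, their decomposition of the boundary part for type $E$ assumes a conjecture on archimedean Jacquet modules, and it leaves two constants undetermined. Gurevich and Kazhdan \cite[Theorem 6.1]{GK} determined all the terms when $F$ is a function field of odd characteristic and positive genus. They treat the $H$-pairs, and the $S$-pairs other than $(D_n,A_{n-1})$, $n\ge5$.

Over number fields the pair $(D_n,D_{n-1})$ was settled by Getz \cite{Ge} and Hsu \cite{Hs}. Their method is the theta lift from $SL_2$, which is special to orthogonal groups. For other cones there are summation formulas whose boundary terms are residues of Eisenstein series; see \cite{Hs0}. Finally, \cite{GGKPS} expands a minimal automorphic form over a number field into its constant term and degenerate Whittaker coefficients. What has to be added is the evaluation of these quantities in terms of the function $\phi$.

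\subsubsection{Main Theorem}
Let $\Delta_F$ be the absolute value of the discriminant if $F$ is a number field, and $q^{2g-2}$ if $F$ is a function field of genus $g$ over $\mathbb F_q$. Theorem \ref{main} states that over every global field
\begin{align*}
\theta_{G,L}&=\theta_X+p_X+\Delta_F^{1/2}\,\theta_{G_1,M_1}\circ\mB&&\text{for every $S$-pair},\\
\theta_{G,L}&=\theta_X+(\theta_Y+p_Y)\circ\iota+\Delta_F^{1/2}\,\theta_{G_1,M_1}\circ\mB&&\text{for every $H$-pair}.
\end{align*}
The ingredients are as follows.
\begin{itemize}
\item The regularized value at the vertex of the cone is
\[
p_Y(\phi)=\Big[\zeta(s)^{-1}\int_{\A^\times}\phi(ty)|t|^s\,d^\times t\Big]_{s=0}.
\]
Here $\zeta$ includes the archimedean factors, and the result does not depend on $y\in Y(F)$.
\item The map $\mB=\otimes_v\mB_v$ goes to the model of the pair $(G_1,M_1)$. To compute $\mB_v\phi$, one takes the leading term $\lim_{t\to0}|t|^d\iota(\phi)(ty)$ and then its Fourier transform along a line in $Y$; see \eqref{Bformula}. For $S$-pairs $\iota$ is the identity.
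\end{itemize}

Thus the main theorem of \cite{GK} extends to number fields, to genus zero, to characteristic two, and to the pairs $(D_n,A_{n-1})$. The conjecture of \cite{KP} on archimedean Jacquet modules is neither used nor proved. As in \cite{GK}, the Heisenberg parabolic of $D_n$ is not considered.

\subsubsection{Expansion of $\theta_{G,L}$}
If $d>1$, then $(G_1,M_1)$ is again an $S$-pair. So the theorem can be applied $d$ times, without the changes of model needed in \cite{GK}. This removes one arm of the diagram and leaves a pair of type $A$. Theorem \ref{typeA} computes the functional for all such pairs; the case of $SL_4$ is in \cite{GK,Ge,Hs}. The complete expansion is Theorem \ref{expansion}.

\subsection{Outline of the paper}
Section 2 collects notation and integrals on $SL_2$. In Section 3 we embed $\Pi_v$ in one principal series for each node of the diagram. The models and the boundary operations are read off from these embeddings, in the same way at all places. Section 4 assembles the adelic model. In Section 5 we realize $\Pi$ by the Eisenstein series attached to the branch node. Only paths starting at that node contribute to its constant term, so no case-by-case computation is needed. Section 6 proves the Main Theorem. Sections 7--9 treat type $A$, the comparison of models, and the full expansions.

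The external inputs are Tate's thesis, the Jacquet integral for $SL_2$, the Langlands classification, the Casselman--Wallach theorem and the general theory of Eisenstein series. No earlier theorem on minimal representations enters the proofs, which is why the characteristic is unrestricted.

\section{Preliminaries}

\subsection{The field $F$}
Let $\psi_v^0$ be a character of $F_v$ of conductor $\mathcal O_v$ if $v$ is finite, and $\psi_v^0(x)=e^{2\pi i\operatorname{Tr}_{F_v/\R}x}$ otherwise. Fix a non-trivial character $\psi$ of $F\backslash\A$ and write $\psi_v(x)=\psi_v^0(a_vx)$. The idele $a$ has norm $\Delta_F^{-1}$. Additive measures are self-dual for $\psi$.

Let $\eta_v(x)$ be $1_{\mathcal O_v}(x)$, $e^{-\pi x^2}$ or $e^{-2\pi x\bar x}$, according as $v$ is finite, real or complex. Correspondingly, let $\zeta_v(s)$ be $(1-q_v^{-s})^{-1}$, $\pi^{-s/2}\Gamma(s/2)$ or $2(2\pi)^{-s}\Gamma(s)$. We normalize $d^\times t$ by $\int\eta_v(t)|t|^sd^\times t=\zeta_v(s)$. For a Schwartz function $\Phi$, the quotient $\zeta_v(s)^{-1}\int\Phi(t)|t|^sd^\times t$ is then entire and equals $\Phi(0)$ at $s=0$.

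\subsection{The zeta function and the divisor function}
Put $\zeta(s)=\prod_v\zeta_v(s)$, the product over all places, and $\xi(s)=\Delta_F^{s/2}\zeta(s)$. Then $\xi(s)=\xi(1-s)$. The function $\xi$ has simple poles at $0$ and $1$, and it is finite and non-zero at all other integers.

For $c\in F_v^\times$ define the entire function of $s$
\[
k_{s}(c)=\int_{F_v^\times}\eta_v(cy)\,\eta_v(y^{-1})\,|y|^s\,d^\times y.
\]
It is the divisor sum $\sum_{0\le i\le \mathrm{val}(c)}q_v^{is}$ at a finite place, and a $K$-Bessel function times a power of $|c|$ at an infinite place. Changes of variable give
\begin{equation}\label{k}
k_{-s}(c)=|c|^sk_s(c),\qquad \int k_d(a_vt)|t|^sd^\times t=|a_v|^{-s}\zeta_v(s)\zeta_v(s-d).
\end{equation}

\subsection{Group notation}
A \emph{marked group} is a split simply connected group $G$ with a simple root $b$, of one of two kinds:
\begin{itemize}
\item $G$ has type $D_n$ ($n\geq 4$) or $E_n$, and $b$ is the branch node;
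\item $G$ has type $A_n$, and $b$ is not an end of the diagram.
\end{itemize}
In the second case, if $P=LV$ is attached to $\beta=b$, we call $(G,L)$ an \emph{$A$-pair} and put $d=0$. For an $S$-pair or $H$-pair, $G_1$ is marked by the same $b$. The pair $(G_1,M_1)$ is then an $S$-pair or an $A$-pair, with parameter $d-1$.

Fix a Borel subgroup $B=TN$, a Chevalley system $e_\gamma:\mathbb G_a\to N_\gamma$, and the associated maximal compact subgroups $K_v$. We write $\Delta$ for the simple roots, $\omega_\alpha$ for the fundamental weights, $\rho$ for their sum, $\alpha_0$ for the highest root and $W$ for the Weyl group. Put $w\cdot\mu=w(\mu-\rho)+\rho$. For $\alpha\in\Delta$ let $G_\alpha\simeq SL_2$ be the corresponding subgroup, and $\dot s_\alpha=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)\in G_\alpha$. Let $\psi_\alpha$ be the character of $N$ equal to $\psi$ on $N_\alpha$ and trivial on the other root groups.

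For a root $\gamma$, let $H_\gamma$ be the Heisenberg group generated by the $N_\eps$ with $\la\eps,\gamma^\vee\ra>0$. If $\alpha$ is simple, the roots of $H_\alpha$ other than $\alpha$ form pairs $\{\eps,\alpha-\eps\}$, each with exactly one positive member. Put $A_\alpha=H_\alpha\cap N$, and let $A_\alpha^-$ be generated by the negative root groups in $H_\alpha$. Both groups are abelian, and $A_\alpha$ is normal in $TH_\alpha$. The structure constants are $\pm1$, so in every characteristic:
\begin{equation}\label{orbit}
\parbox{0.82\textwidth}{$TH_\alpha$ acts transitively on the characters of $A_\alpha$ that are non-trivial on $N_\alpha$, and the stabilizer of $\psi_\alpha$ is $(\ker\alpha)A_\alpha$.}
\end{equation}
This holds over $F_v$, and also for $F$-points acting on characters of $A_\alpha(F)\backslash A_\alpha(\A)$.

For $\alpha\in\Delta$ let $b=b_0,b_1,\dots,b_{r}=\alpha$ be the path from $b$ to $\alpha$. Define
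\[
d_\alpha=r,\qquad w_\alpha=s_{b_r}\cdots s_{b_1}s_{b_0},\qquad
\mu_\alpha=w_\alpha\cdot\omega_b=\omega_b+\sum_{i=1}^{r}i\,b_i .
\]
Pairing with the simple coroots gives
\begin{equation}\label{mu}
\mu_\alpha=(d_\alpha+1)\omega_\alpha-d_\alpha\,\omega_{\alpha^+}.
\end{equation}
Here $\alpha^+$ is the next node on the same arm, and the last term is absent if $\alpha=b$ or $\alpha$ is an end. In particular $\mu_\beta=(d+1)\omega_\beta$ for pairs of all three kinds.

\subsection{Integrals on $SL_2$}
Fix a place and drop it from the notation. For a complex weight $\mu$, let $I(\mu)$ be the space of smooth functions on $G$ with $f(ntg)=|\mu|(t)f(g)$. Let $f_\mu$ be its spherical vector with $f_\mu(e)=1$. For $\alpha\in\Delta$ put $s=\la\mu,\alpha^\vee\ra-1$ and
\[
M_\alpha f(g)=\int_Ff(\dot s_\alpha e_\alpha(u)g)\,du,\qquad
J_\alpha^c(f)=\int_Ff(\dot s_\alpha e_\alpha(u))\psi(-cu)\,du,\qquad J_\alpha=J^1_\alpha .
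\]
Both integrals converge for $\Re s>0$. For $c\neq0$ the second continues holomorphically to all $\mu$ as a continuous functional \cite{JL}. At $s=0$ it is the limit of the integrals over large balls. For $n\in N$ and $t\in T$,
\begin{equation}\label{Jt}
J_\alpha(ntf)=\psi_\alpha(n)\,|\mu-s\alpha|(t)\,J_\alpha^{\alpha(t)}(f).
\end{equation}

\begin{Lem}\label{rankone}
\begin{enumerate}
\item $M_\alpha f_\mu=|a|^{1/2}\dfrac{\zeta(s)}{\zeta(s+1)}f_{\mu-s\alpha}$.
\item Let $\Re s\ge0$. Each $f\in I(\mu)$ can be written on $G_\alpha$ as $f(g)=\int\Phi((0,y)g)|y|^{s+1}d^\times y$, with $\Phi$ a Schwartz function on $F^2$. For any such $\Phi$,
\[
J_\alpha^c(f)=\int\tilde\Phi(y,c/y)|y|^sd^\times y,\qquad\text{where }\ \tilde\Phi(y,z)=\int\Phi(y,u)\psi(-zu)\,du.
\]
\item For $g=ntk$ with $k\in K$,
\[
\zeta(s+1)J_\alpha(gf_\mu)=|a|^{s+1/2}\,\psi_\alpha(n)\,|\mu|(t)\,k_s(a\alpha(t)).
\]
\end{enumerate}
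\end{Lem}
\begin{proof}
Part (1) is the Gindikin--Karpelevich formula. On $G_\alpha$, the function $f$ is a homogeneous function of the bottom row, so a radial cut-off produces $\Phi$. The bottom row of $\dot s_\alpha e_\alpha(u)$ is $(1,u)$. Hence (2) follows from Fubini's theorem for $\Re s>0$, and by continuation for $\Re s=0$. For (3) take $\Phi=\eta\otimes\eta$, which represents $\zeta(s+1)f_\mu$, and use \eqref{Jt}.
\end{proof}

\section{Minimal representations}
Here $F$ is any local field and $G$ is a marked group, identified with its $F$-points. Subrepresentations are understood to be closed. In the archimedean case we use the Casselman--Wallach theorem \cite[Ch.~11]{Wa}. It implies that a continuous $G$-map between subrepresentations of principal series has closed image and is open onto that image.

\subsection{The embeddings attached to the nodes}
Let $f^0=f_{\omega_b}$, and let $\Pi\subset I(\omega_b)$ be the subrepresentation it generates. Let $I'(\mu)\subset I(\mu)$ consist of the functions that are left invariant under every $G_\delta$ with $\delta\in\Delta$ and $\la\mu,\delta^\vee\ra=0$. This subspace contains $f_\mu$.

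Along the path from $b$ to $\alpha$, the operator $M_{b_i}:I(\mu_{b_i})\to I(\mu_{b_{i-1}})$ converges for $i\ge1$, since its parameter is $s=i$. Let $\mR_\alpha:I(\mu_\alpha)\to I(\omega_b)$ be the composite of these operators, scaled so that $\mR_\alpha f_{\mu_\alpha}=f^0$.

\begin{Prop}\label{embed}
\begin{enumerate}
\item Every non-zero subrepresentation of $I(\omega_b)$ contains $f^0$. In particular $\Pi$ is irreducible.
\item The map $\mR_\alpha$ is injective on $I'(\mu_\alpha)$.
\end{enumerate}
\end{Prop}
\begin{proof}
(1) The weight $\omega_b-\rho$ vanishes on $b^\vee$ and is negative on the other simple coroots. The principal series of $SL_2$ unitarily induced from the trivial character is irreducible and tempered. So $I(\omega_b)$ is the dual of a standard module. By the Langlands classification \cite[IV.4, XI.2]{BW} it has a unique irreducible subrepresentation, the image of a convergent intertwining integral. That integral sends the positive spherical vector to a positive multiple of $f^0$.

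(2) We may assume $r=d_\alpha\ge1$. The path generates a subgroup $G'=SL_m$, where $m=r+2$, with $\alpha$ as the last simple root. Let $f\in I'(\mu_\alpha)$. By \eqref{mu}, its restriction to $G'$ is a function $h$ of the bottom row, with $h(tx)=|t|^{1-m}h(x)$. Write $h(x)=\int\Phi(tx)|t|^{m-1}d^\times t$ with $\Phi$ Schwartz. For $g\in G'$ one has, with non-zero constants,
\begin{equation}\label{radon}
\mR_\alpha f(g)=c\int_{F^r}h((0,1,u)g)\,du=c'\int_{F^{r+1}}\Phi((0,z)g)\,dz.
\end{equation}
Suppose $\mR_\alpha f=0$. Then $\Phi$ has integral zero over every hyperplane through $0$. Equivalently, $\int\hat\Phi(ty)|t|\,d^\times t=0$ for all $y\ne0$. For every Schwartz function $\Psi$ we obtain
\[
\int h(x)\hat\Psi(x)\,dx=\int\Psi(y)\int\hat\Phi(ty)|t|\,d^\times t\,dy=0.
\]
These integrals converge absolutely, because the degrees $1-m$ and $-1$ exceed $-m$. Hence $h=0$, and so $f(e)=0$. The same argument applies to all right translates of $f$.
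\end{proof}

In types $D$ and $E$, $\Pi$ is therefore the minimal representation of the introduction. Inverting $\mR_\alpha$ gives continuous embeddings
\[
j_\alpha:\Pi\to I'(\mu_\alpha),\qquad j_\alpha f^0=f_{\mu_\alpha}.
\]

\begin{Def}
For $\alpha\in\Delta$ and $f\in\Pi$ put
\[
\ell_\alpha(f)=(j_\alpha f)(e),\qquad \mW_\alpha(f)=|a|^{-d_\alpha-1/2}\,\zeta(d_\alpha+1)\,J_\alpha(j_\alpha f).
\]
\end{Def}

The functional $\mW_\alpha$ transforms by $\psi_\alpha$ under $N$ and by $|\mu_\alpha|$ under $\ker\alpha\subset T$. If $\delta\in\Delta$ is orthogonal to $\alpha$, then $G_\delta$ commutes with $G_\alpha$, and $\la\mu_\alpha,\delta^\vee\ra=0$ by \eqref{mu}. Hence $\mW_\alpha$ is $G_\delta$-invariant. By Lemma \ref{rankone},
\begin{equation}\label{Wsph}
\mW_\alpha(ntkf^0)=\psi_\alpha(n)\,|\mu_\alpha|(t)\,k_{d_\alpha}(a\alpha(t)),
\end{equation}
so $\mW_\alpha\neq0$. The node $b$ carries one more functional.

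\begin{Lem}\label{log}
There is a constant $c$, depending only on $F$ and $\psi$, such that
\[
\ell'(f)=c\int_F\big(f-f(e)f^0\big)(\dot s_be_b(u))\,du
\]
is a continuous functional on $I(\omega_b)$ with $\ell'(ntkf^0)=|\omega_b|(t)\log|b(t)|$.
\end{Lem}
\begin{proof}
Since $f(\dot s_be_b(u))=|u|^{-1}f(e_{-b}(u^{-1}))$, the integrand is $O(|u|^{-3/2})$ at infinity, with a constant given by a continuous seminorm of $f$. Put $h(u)=f^0(\dot s_be_b(u))$. Then $\int_{|u|\le r}h=c_1\log r+c_2+o(1)$ as $r\to\infty$ in $|F^\times|$, where $c_1>0$. For $f=ntf^0$ there is $u_0$ such that
\[
f(\dot s_be_b(u))=f(e)\,|b(t)|^{-1}h\big((u+u_0)/b(t)\big).
\]
So the integral equals $-c_1f(e)\log|b(t)|$. Take $c=-1/c_1$.
\end{proof}

\subsection{Minimality}
Let $\mK_\alpha$ be the space of $f\in\Pi$ such that $\mW_\alpha(gf)=0$ for all $g\in TH_\alpha$. The next lemma is a local form of the familiar exchange of roots.

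\begin{Lem}\label{exchange}
If $\alpha\in\Delta$, $w\in W$ and $w\alpha\in\Delta$, then $\dot w\mK_\alpha=\mK_{w\alpha}$ for any representative $\dot w$ of $w$.
\end{Lem}
\begin{proof}
The elements $w$ with $w\alpha\in\Delta$ correspond bijectively to the regions into which the other root hyperplanes cut the hyperplane $\alpha^\perp$. Any two regions are joined by a chain of adjacent ones, and each step takes place in a root subsystem of rank two. It therefore suffices to treat two cases: $w=s_\delta$ with $\delta\in\Delta$ orthogonal to $\alpha$, and $w=s_\alpha s_\delta$ with $\delta$ adjacent to $\alpha$. The first case follows from the $G_\delta$-invariance of $\mW_\alpha$.

In the second case $w\alpha=\delta$. The assertion is symmetric in $\alpha$ and $\delta$, so we may assume $\delta$ is nearer to $b$. Work in the group $SL_3$ with first simple root $\delta$ and second simple root $\alpha$. On it, $j_\alpha f$ is a function $h$ of the bottom row, homogeneous of degree $-z$ with $z=d_\alpha+1\ge2$. Put
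\[
\varphi(x)=\int_Fh(x,1,u)\psi(-u)\,du.
\]
This function decreases rapidly, locally uniformly in $z$ when $h$ varies in a flat family with $\Re z>1$. For archimedean $F$, integrate by parts in $u$. For non-archimedean $F$, note that $h(x,1,u)$ is invariant under any given translation of $u$ once $|x|$ is large.

Let $\dot w$ be the permutation matrix with $(1,u,x)\dot w=(x,1,u)$. The map $j_\delta$ is a multiple of $M_\alpha j_\alpha$, as one sees on $f^0$. Hence, with non-zero constants,
\[
\mW_\alpha(e_{-\delta}(x)f)=c\,\varphi(x),\qquad
\mW_\delta(\dot w\,e_{\alpha+\delta}(y)f)=c'\int_F\varphi(x)\psi(\pm xy)\,dx.
\]
The second identity is Fubini's theorem for $\Re z>2$, and it extends to $z=2$ by analytic continuation. Both $N_{-\delta}$ and $N_{\alpha+\delta}$ lie in $H_\alpha$. Apply the two identities to every vector in $TH_\alpha f$. By Fourier inversion, $\mW_\alpha$ vanishes on $TH_\alpha f$ if and only if $\mW_\delta$ vanishes on $\dot wTH_\alpha f=TH_\delta\dot wf$.
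\end{proof}

\begin{Prop}\label{inj}
$\mK_\alpha=0$ for every $\alpha\in\Delta$.
\end{Prop}
\begin{proof}
Consider the elements $w$ with $w\alpha_0\in\Delta$; every simple root occurs as $w\alpha_0$. Put $\lambda_w=\mW_{w\alpha_0}\circ\dot w$. By Lemma \ref{exchange}, the space
\[
\mK=\dot w^{-1}\mK_{w\alpha_0}=\{f:\lambda_w(TH_{\alpha_0}f)=0\}
\]
does not depend on $w$. It is closed, proper and stable under $TH_{\alpha_0}$. We show that it is $G$-stable.

A root $\eps\ne\pm\alpha_0$ is positive on some region of $\alpha_0^\perp$. For the corresponding $w$ we have $w\eps>0$ and $w\eps\ne w\alpha_0$, so $\lambda_w$ is $N_\eps$-invariant.

If $\eps\perp\alpha_0$, then $TH_{\alpha_0}N_\eps=N_\eps TH_{\alpha_0}$, so $\mK$ is $N_\eps$-stable. Hence $\mK$ is $B$-stable.

Next take $\eps=-\delta$ with $\delta\in\Delta$. For $f\in\mK$ the functional $\lambda_w$ vanishes on $N_{-\delta}Bf$. The set $N_{-\delta}B$ is dense in the parabolic subgroup $BG_\delta$, so $\lambda_w$ vanishes on $BG_\delta f$. Thus $G_\delta f\subset\mK$. The groups $G_\delta$ generate $G$, and $\Pi$ is irreducible, so $\mK=0$.
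\end{proof}

\begin{Cor}\label{unique}
If $F$ is non-archimedean, then $\Hom_{A_\alpha}(\Pi,\psi_\alpha)=\C\,\mW_\alpha$.
\end{Cor}
\begin{proof}
For $g\in TH_\alpha$ and $u\in A_\alpha$ we have $\mW_\alpha(guf)=\psi_\alpha^g(u)\mW_\alpha(gf)$, where $\psi_\alpha^g(u)=\psi_\alpha(gug^{-1})$. Suppose $\mW_\alpha(f)=0$. By \eqref{orbit} and the smoothness of $f$, $\mW_\alpha(gf)=0$ whenever $\psi_\alpha^g$ is close to $\psi_\alpha$. This means: whenever the two characters agree on a sufficiently large compact open subgroup $C\subset A_\alpha$. Hence $\int_C\psi_\alpha(u)^{-1}uf\,du$ lies in $\mK_\alpha=0$. So every $(A_\alpha,\psi_\alpha)$-equivariant functional kills $f$.
\end{proof}

\subsection{The models}
Let $(G,L)$ be a pair of any of the three kinds. The group $L$ acts on linear forms $y$ on $V/[V,V]$ by $(yl)(u)=y(lul^{-1})$. Put $\psi_y=\psi\circ y$. Let $y_0$ be the coordinate along $N_\beta$, and let $Y(F)=y_0L$.

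Since $y_0$ is a highest weight vector, its stabilizer is generated by $N\cap L$, $\ker\beta$ and the groups $G_\delta$ with $\delta\perp\beta$. Therefore
\begin{equation}\label{model}
\bar\phi_f(y_0l)=|\omega_\beta(l)|^{-d-1}\,\mW_\beta(lf)
\end{equation}
is a well-defined function on $Y(F)$. For $l\in L$ and $u\in V$,
\begin{equation}\label{Paction}
\bar\phi_{lf}(y)=|\omega_\beta(l)|^{d+1}\bar\phi_f(yl),\qquad \bar\phi_{uf}(y)=\psi_y(u)\bar\phi_f(y).
\end{equation}
By \eqref{Wsph}, $\bar\phi_{f^0}(ty_0k)=k_d(at)$ for $t\in F^\times$ and $k\in K\cap L$. This recovers the spherical vectors of \cite{SW,DS}, normalized as in \cite{GK}.

\subsubsection{$S$-pairs and $A$-pairs}
Put $X=Y$, $\phi_f=\bar\phi_f$ and $\iota=\mathrm{id}$. The root $\beta$ is conjugate to $\alpha_0$ under the Weyl group $W_L$ of $L$, so $TH_\beta\subset P$. By Proposition \ref{inj}, $f\mapsto\phi_f$ is injective. Its image is the model $\mS(X(F))$.

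\subsubsection{$H$-pairs}
Here $V=H_{\alpha_0}$ and $\la\alpha_0,\beta^\vee\ra=1$. Let $\dot w_L\in G_1(\mathbb Z)$ represent the longest element of $W_L$, which interchanges $\beta$ and $\alpha_0-\beta$. Then $\sigma=\dot w_L\dot s_\beta$ carries $\alpha_0$ to $\beta$. Put
\[
V^+=\sigma^{-1}A_\beta\sigma,\qquad X=\beta^\vee(\mathbb G_m)\cdot\sigma^{-1}A^-_\beta\sigma,\qquad \phi_f(x)=\mW_\beta(\sigma xf)\quad(x\in X(F)).
\]
Since $TV=(\ker\alpha_0)V^+X$, Proposition \ref{inj} shows that $f\mapsto\phi_f$ is injective. Its image is the Heisenberg model $\mS(X(F))$.

We define $\iota(\phi_f)=\bar\phi_f$. This function is a boundary value of $\phi_f$. Indeed $N_\beta\subset X$, and $\dot s_\beta\beta^\vee(u^{-1})e_\beta(u)=e_\beta(-u)e_{-\beta}(u^{-1})$. As $\mW_\beta\circ\dot w_L$ is $N_\beta$-invariant,
\begin{equation}\label{iota}
\iota(\phi)(y_0\dot w_L)=\lim_{|u|\to\infty}\phi\big(\beta^\vee(u^{-1})e_\beta(u)\big).
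\end{equation}

From now on we identify $\Pi$ with $\mS(X(F))$ whenever convenient.

\subsection{The boundary operations}
Let $(G,L)$ be an $S$-pair or an $H$-pair. Write $\Pi_1,f_1^0,X_1,y_1$ for the analogues of $\Pi,f^0,X,y_0$ for the pair $(G_1,M_1)$.

\begin{Prop}\label{boundary}
\begin{enumerate}
\item Restriction of functions from $G$ to $G_1$ is a continuous, $V$-invariant, $G_1$-equivariant map $\mB:\Pi\to\Pi_1$ with $\mB f^0=f_1^0$. It satisfies $j_\alpha\mB f=(j_\alpha f)|_{G_1}$ for $\alpha\ne\beta$.
\item Let $\phi=\phi_f$ and $y\in Y(F)$. The limit $\phi''(y)=\lim_{t\to0}|t|^d\iota(\phi)(ty)$ exists, and for $m\in M_1$
\begin{equation}\label{Bformula}
(\mB\phi)(y_1m)=|a|^{1/2}|\omega_{\beta_1}(m)|^{-d}\int_F\phi''\big(y_0\dot s_{\beta_1}e_{\beta_1}(u)m\big)\psi(-u)\,du.
\end{equation}
For $d=1$ the integral is a limit over large balls.
\item The integral $Z(s)=\int\iota(\phi)(ty)|t|^sd^\times t$ converges for $\Re s>d$. The quotient $Z(s)/(\zeta(s)\zeta(s-d))$ is entire, and its value at $s=0$ is $\ell_\beta(f)$.
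\end{enumerate}
\end{Prop}
\begin{proof}
(1) Restriction is a $V$-invariant $G_1$-map to the principal series $I(\omega_b)$ of $G_1$. Since $G=VG_1TK$, it is enough to show that $(tf^0)|_{G_1}\in\Pi_1$ for $t\in T$. This function is $g\mapsto|\omega_b|(t)f_1^0(t^{-1}gt)$. Conjugation by $t$ preserves that principal series, and hence its unique irreducible subrepresentation $\Pi_1$. The last assertion follows from Proposition \ref{embed}(2), because $\mR_\alpha$ commutes with restriction.

The group $G_1$ is transitive on $Y(F)$, and it fixes $\ell_\beta$ because $\mu_\beta=(d+1)\omega_\beta$. So for the existence of the limit and for (3) we may take $y=y_0$. By \eqref{Jt} and \eqref{model},
\begin{equation}\label{line}
\iota(\phi)(ty_0)=|a|^{-d-1/2}\zeta(d+1)\,|t|^{-d}J_\beta^t(j_\beta f).
\end{equation}

(2) By dominated convergence, $J^t_\beta(j_\beta f)\to(M_\beta j_\beta f)(e)$ as $t\to0$. By Lemma \ref{rankone}(1), $M_\beta j_\beta=|a|^{1/2}\zeta(d)\zeta(d+1)^{-1}j_{\beta_1}$. Hence
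\[
\phi''(y_0g)=|a|^{-d}\zeta(d)\,(j_{\beta_1}f)(g)\qquad(g\in G_1).
\]
On the other hand, (1) gives $(\mB\phi)(y_1m)=|\omega_{\beta_1}(m)|^{-d}\mW_{\beta_1}(mf)$. Now \eqref{Bformula} follows from the definition of $\mW_{\beta_1}$, since $d_{\beta_1}=d-1$.

(3) Represent $\zeta(d+1)j_\beta f$ by $\Phi$ as in Lemma \ref{rankone}(2). Then \eqref{line} gives
\[
Z(s)=|a|^{-d-1/2}\iint\tilde\Phi(x,z)\,|x|^s|z|^{s-d}\,d^\times x\,d^\times z.
\]
This is a double Tate integral. So the quotient is entire, and its value at $0$ is
\[
|a|^{-d-1/2}\Big[\zeta(r)^{-1}\int\tilde\Phi(0,z)|z|^rd^\times z\Big]_{r=-d}.
\]
By the local functional equation, this is a constant independent of $f$ times
\[
\zeta(d+1)^{-1}\int\Phi(0,x)|x|^{d+1}d^\times x=\ell_\beta(f).
\]
Taking $f=f^0$ and using \eqref{k}, we see that the constant is $1$.
\end{proof}

\begin{Remark}\label{compare}
If $F$ is non-archimedean, $\iota(\phi)(ty)=c+|t|^{-d}\phi''(y)$ for small $t$, and (3) gives $c=\zeta(-d)\ell_\beta(f)$. This constant is the local regularized value of \cite{GK}. If $F=\C$, or if $F=\R$ and $d$ is even, $\zeta$ has a pole at $-d$. Then $\ell_\beta$ measures a double pole of $Z$, that is, a logarithmic term. For quadrics, this phenomenon and the analogue of \eqref{Bformula} appear in \cite{Hs}, and Tate integrals are used to regularize the value at $0$ in \cite{Ge}.
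\end{Remark}

\section{The global model}
Now $F$ is global. Let $\Pi=\bigotimes'_v\Pi_v$ be the restricted algebraic tensor product with respect to the vectors $f_v^0$. We identify it with $\mS(X(\A))=\bigotimes_v'\mS(X(F_v))$. The symbols $f^0,\ell_\alpha,\mW_\alpha,\iota,\mB$ now denote tensor products of the local objects.

For an $S$-pair or $H$-pair and $y\in Y(F)$, put
\begin{equation}\label{p}
p_Y(\bar\phi_f)=\Big[\zeta(s)^{-1}\int_{\A^\times}\bar\phi_f(ty)|t|^sd^\times t\Big]_{s=0}=\zeta(-d)\,\ell_\beta(f).
\end{equation}
By \eqref{k} and Proposition \ref{boundary}(3), the integral converges for $\Re s>d+1$ and continues meromorphically, and the second equality holds. For function fields this is the functional of \cite{GK}, by Remark \ref{compare}.

A functional $\theta$ on $\Pi$ is called \emph{continuous} if it is jointly continuous in the archimedean components when the others are fixed. Let $\theta$ be continuous and $G(F)$-invariant. Then $g\mapsto\theta(gf)$ is a smooth function on $G(F)\backslash G(\A)$. For a unipotent subgroup $U$ and a character $\chi$ of $U(F)\backslash U(\A)$, put
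\[
\theta^{U,\chi}(f)=\int_{U(F)\backslash U(\A)}\theta(uf)\overline{\chi(u)}\,du,\qquad\theta^U=\theta^{U,1}.
\]
We write $\theta_X$ and $\theta_Y$ for summation over $X(F)$ and $Y(F)$. These sums will be identified with parts of Fourier series of smooth functions, and so they converge absolutely.

\section{Eisenstein series}
Let $G$ be a marked group and $P_b$ the maximal parabolic subgroup attached to $b$. Consider the meromorphic continuation of
\[
E(z,g)=\xi(1+z)\sum_{\gamma\in P_b(F)\backslash G(F)}f_{\mu(z)}(\gamma g),\qquad \mu(z)=(1+z)\omega_b.
\]
Over number fields, the realization of $\Pi$ by Eisenstein series is due to Ginzburg, Rallis and Soudry \cite{GRS}. Over $\mathbb Q$, the collapse of the spherical constant terms and Whittaker coefficients of minimal Eisenstein series is known from the computations in \cite{Pi,GMRV,FKP}. We give a uniform argument.

\subsection{The contributing Weyl elements}
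Put $\Inv(w)=\{\gamma>0:w\gamma<0\}$. Let $W^b$ be the set of $w$ such that $\Inv(w)$ contains no simple root other than $b$. For $w\in W^b$, let $m(w)$ be the number of neighbors $\delta$ of $b$ with $b+\delta\in\Inv(w)$. Note that
\[
\Inv(w_\alpha)=\{b_0+\dots+b_i:\ 0\le i\le d_\alpha\}.
\]

\begin{Lem}\label{paths}
The elements $w\in W^b$ with $m(w)\le1$ are $1$ and the $w_\alpha$, $\alpha\in\Delta$.
\end{Lem}
\begin{proof}
The listed elements have this property. For the converse we use induction on the length. Write $w=s_\delta w'$ with $w'$ shorter, so that $\Inv(w)=\Inv(w')\sqcup\{\gamma\}$ with $\gamma=w'^{-1}\delta$. If $w'=1$, then $\delta=b$. Otherwise $w'=s_{b_r}\cdots s_{b_0}$ for some path, by induction. The following cases are impossible.
\begin{itemize}
\item $\delta=b_r$. Then $\gamma<0$.
\item $\delta=b_i$ with $i<r$. Then $\gamma=b_{i+1}$ is a simple root other than $b$.
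\item $\delta$ is neither on the path nor adjacent to it. Then $\gamma=\delta$ is again such a root.
\item $r\ge1$ and $\delta\neq b_1$ is a neighbor of $b$. Then $\gamma=b+\delta$, and $m(w)=2$.
\end{itemize}
No node other than $b$ has three neighbors, so $\delta$ prolongs the path.
\end{proof}

\subsection{The automorphic realization}
Write $\xi(1+z)=\kappa z^{-1}+\kappa'+O(z)$, and put
\[
\ell_*=2\kappa'\ell_b+\kappa\sum_v\Big(\ell'_v\otimes\bigotimes_{v'\ne v}\ell_{b,v'}\Big),\qquad
\ell=\ell_*+\sum_{\alpha\ne b}\xi(-d_\alpha)\,\ell_\alpha .
\]
The sum over $v$ is finite on each vector, since $\ell_v'(f_v^0)=0$.

Let $\mE(G)$ be the span of the constants and of the Laurent coefficients of $K$-finite Eisenstein series induced from characters of standard parabolic subgroups. These automorphic forms have no cuspidal components except along $B$. An automorphic form all of whose cuspidal components vanish is zero \cite[I.3.7]{MW}. Hence
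\begin{equation}\label{conc}
\text{an element of $\mE(G)$ with zero constant term along $N$ is zero.}
\end{equation}

\begin{Thm}\label{realize}
There is a continuous $G(F)$-invariant functional $\vartheta_G$ on $\Pi$ such that
\[
\vartheta_G^N=\ell,\qquad \vartheta_G^{N,\psi_\alpha}=\Delta_F^{-d_\alpha/2}\,\mW_\alpha\quad\text{for all }\alpha\in\Delta.
\]
For $K$-finite $f$, the function $g\mapsto\vartheta_G(gf)$ belongs to $\mE(G)$.
\end{Thm}
\begin{proof}
\emph{The constant term.} For a positive root $\gamma$, let $n(\gamma)$ be the coefficient of $b$ in $\gamma$, and let $h(\gamma)$ be the sum of the other coefficients. Put
\[
z_\gamma=\la\mu(z)-\rho,\gamma^\vee\ra=n(\gamma)z-h(\gamma).
\]
The Bruhat decomposition and Lemma \ref{rankone}(1) give
\[
E^N(z,g)=\xi(1+z)\sum_{w\in W^b}c_w(z)f_{w\cdot\mu(z)}(g),\qquad c_w(z)=\prod_{\gamma\in\Inv(w)}\frac{\xi(z_\gamma)}{\xi(z_\gamma+1)}.
\]
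Every root that occurs has $n(\gamma)\ge1$. The function $\xi(s)/\xi(s+1)$ is holomorphic at all integers $s\le0$ and vanishes at $s=-1$. So $c_w$ vanishes at $z=0$ to order at least $m(w)$. Since $\xi(1+z)$ has a simple pole, only the elements of Lemma \ref{paths} contribute at $z=0$. For them the product telescopes:
\[
\xi(1+z)c_{w_\alpha}(z)=\xi(z-d_\alpha).
\]
For $\alpha\ne b$, the term of $w_\alpha$ tends to $\xi(-d_\alpha)f_{\mu_\alpha}(g)$. At $g=ntk$, the terms of $1$ and $s_b$ add up to
\[
|\mu(z)|(t)\big(\xi(1+z)+\xi(1-z)|b(t)|^{-z}\big),
\]
which tends to $|\omega_b|(t)(2\kappa'+\kappa\log|b(t)|)$. By Lemma \ref{log} this limit is $\ell_*(gf^0)$. Thus $E^N$ is holomorphic at $0$, with value $\ell(gf^0)$. By \eqref{conc}, $E$ itself is holomorphic at $0$. Put $\Theta=E(0,\cdot)$.

\emph{The functional.} If $\varphi$ belongs to the global Hecke algebra, the constant term of $\varphi\Theta\in\mE(G)$ is $g\mapsto\ell(g\varphi f^0)$. By \eqref{conc}, $\varphi f^0\mapsto\varphi\Theta$ is a well-defined equivariant map on the $K$-finite vectors of $\Pi$. By the Casselman--Wallach theorem it extends to a continuous $G(\A)$-map from $\Pi$ to smooth functions of uniform moderate growth on $G(F)\backslash G(\A)$. Let $\vartheta_G$ be this map followed by evaluation at $e$. Then $\vartheta_G(gf^0)=\Theta(g)$. A continuous functional is determined by its values on the vectors $gf^0$, so $\vartheta_G^N=\ell$.

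\emph{The Whittaker coefficients.} For $\Re z\gg0$, the Bruhat cell of $w\in W^b$ contributes to $E^{N,\psi_\alpha}$ only if $w=s_\alpha w'$ with $w'$ shorter than $w$. Its contribution is then
\[
\xi(1+z)\,c_{w'}(z)\prod_vJ_\alpha(g_vf_\nu),\qquad \nu=w'\cdot\mu(z).
\]
Put $\gamma=w'^{-1}\alpha\in\Inv(w)$, so that $\la\nu,\alpha^\vee\ra-1=z_\gamma$. By Lemma \ref{rankone}(3), the contribution at $g=ntk$ equals
\[
\frac{\xi(1+z)\,c_{w'}(z)}{\xi(z_\gamma+1)}\cdot\Delta_F^{-z_\gamma/2}\,\psi_\alpha(n)\,|\nu|(t)\prod_vk_{z_\gamma}(a_v\alpha(t_v)).
\]
Almost all factors of the last product are $1$, so everything to the right of the fraction is entire. As before, $c_{w'}(z)/\xi(z_\gamma+1)$ vanishes at $0$ to order at least $m(w)$. So only the elements $w=w_\delta$ survive at $z=0$. Such an element has a unique reduced expression, which begins with $s_\delta$. Hence $w=w_\alpha$.

For this $w$ the fraction is identically $1$. At $z=0$ we have $z_\gamma=-d_\alpha$ and $\nu=\mu_\alpha-d_\alpha\alpha$. By \eqref{k} and \eqref{Wsph},
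\[
\Theta^{N,\psi_\alpha}(g)=\Delta_F^{d_\alpha/2}|a|^{d_\alpha}\,\mW_\alpha(gf^0)=\Delta_F^{-d_\alpha/2}\,\mW_\alpha(gf^0).\qedhere
\]
\end{proof}

\subsection{The constant term along $V$}
\begin{Prop}\label{constant}
For an $S$-pair or an $H$-pair, $\vartheta_G^V=\xi(-d)\,\ell_\beta+\vartheta_{G_1}\circ\mB$.
\end{Prop}
\begin{proof}
By continuity it suffices to treat $K$-finite $f$. Consider the function
\[
g\mapsto\vartheta_G^V(gf)-\xi(-d)\ell_\beta(f)-\vartheta_{G_1}(g\mB f)
\]
on $G_1(\A)$. It lies in $\mE(G_1)$. Indeed, by the Bruhat decomposition, the constant term along $V$ of an Eisenstein series induced from a character restricts on $G_1(\A)$ to a finite sum of such series and constants.

The functional $\ell_\beta$ is $G_1(\A)$-invariant. By Proposition \ref{boundary}(1), composition with $\mB$ takes the functional $\ell_\alpha$ of $G_1$ to that of $G$, for each $\alpha\ne\beta$. The same holds for $\ell_*$, which only involves the restriction of $f$ to $G_b$. Theorem \ref{realize}, applied to $G$ and to $G_1$, now shows that our function has zero constant term along $N\cap G_1$. It vanishes by \eqref{conc}.
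\end{proof}

\section{The functional $\theta_{G,L}$ and Main Theorem}

\begin{Def}\label{deftheta}
For a pair of any of the three kinds, $\theta_{G,L}$ is the functional $\Delta_F^{d/2}\vartheta_G$, regarded on $\mS(X(\A))$.
\end{Def}

\begin{Thm}\label{main}
Let $F$ be a global field, and let $(G,L)$ be an $S$-pair or an $H$-pair.
\begin{enumerate}
\item $\theta_{G,L}$ is the only continuous $G(F)$-invariant functional on $\mS(X(\A))$ whose $(V,\psi_y)$-coefficient is $\phi\mapsto\iota(\phi)(y)$ for all $y\in Y(F)$.
\item For an $S$-pair,
\[
\theta_{G,L}=\theta_X+p_X+\Delta_F^{1/2}\,\theta_{G_1,M_1}\circ\mB.
\]
\item For an $H$-pair,
\[
\theta_{G,L}=\theta_X+\theta_Y\circ\iota+p_Y\circ\iota+\Delta_F^{1/2}\,\theta_{G_1,M_1}\circ\mB.
\]
\end{enumerate}
The sums converge absolutely. The maps $\iota$, $\mB$ and $p_Y$ are given by \eqref{iota}, \eqref{Bformula} and \eqref{p}.
\end{Thm}

Part (1) is the normalization used in \cite{GK}. In their formula for $H$-pairs, $\theta_X$ carries a power of $\Delta_F$ quoted from \cite{KP}. That coefficient depends on the scaling of $\iota$. We fix the scaling by \eqref{iota} and compute the coefficient directly.

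Over number fields, the next two lemmas are essentially \cite[Theorem A]{GGKPS}. We give proofs that work in every characteristic. In both, $\theta$ is a continuous $G(F)$-invariant functional on $\Pi$.

\begin{Lem}\label{enlarge}
Let $A_\alpha\subset U\subset N$, with $U$ generated by root groups. Let $\chi$ be a character of $U(F)\backslash U(\A)$ that equals $\psi_\alpha$ on $A_\alpha(\A)$. Then $\theta^{U,\chi}=\theta^{N,\psi_\alpha}$ if $\chi=\psi_\alpha|_U$, and $\theta^{U,\chi}=0$ otherwise.
\end{Lem}
\begin{proof}
Fix a finite place $v$. By Corollary \ref{unique}, $\theta^{U,\chi}$ transforms by $\psi_\alpha$ under all of $N(F_v)$. If it is non-zero, then $\chi=\psi_\alpha$ on $U(F_v)$. Since $F+F_v$ is dense in $\A$, the two characters then agree on every root group of $U(\A)$.

Now suppose $\chi=\psi_\alpha|_U$ and $U\ne N$. Choose a positive root $\gamma$ of maximal height with $N_\gamma\not\subset U$. Then $N_\gamma$ normalizes $U$, and $\gamma\neq\alpha$. The continuous function $u\mapsto\theta^{U,\psi_\alpha}(e_\gamma(u)f)$ is invariant under $F$ and under $F_v$, so it is constant. Hence $\theta^{U,\psi_\alpha}=\theta^{UN_\gamma,\psi_\alpha}$. Repeat this step until $U=N$.
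\end{proof}

\begin{Lem}\label{abelian}
Let $(G,L)$ be a pair of any of the three kinds, and let $y\ne0$ be a rational linear form on $V/[V,V]$. If $y\notin Y(F)$, then $\theta^{V,\psi_y}=0$. If $y=y_0l$ with $l\in L(F)$, then $\theta^{V,\psi_y}(f)=\theta^{N,\psi_\beta}(lf)$.
\end{Lem}
\begin{proof}
We have $A_\beta\subset V$, and $\theta^{V,\psi_{yl}}(f)=\theta^{V,\psi_y}(lf)$ for $l\in L(F)$. By Lemma \ref{enlarge}, it suffices to move $y$ by $L(F)$ so that $\psi_y=\psi_\beta$ on $A_\beta$.

The group $W_L$ is transitive on the roots of $V/[V,V]$. Using it and $T(F)$, we make the $\beta$-coordinate of $y$ equal to $1$. Every other root of $A_\beta$ that occurs in $V/[V,V]$ has the form $\beta+\delta$, with $\delta$ a positive root of $L$. The element $e_{-\delta}(c)$ changes the $(\beta+\delta)$-coordinate by $\pm c$. It changes no other coordinate on $A_\beta$: if $\gamma$ is a root of $A_\beta$ and $\gamma-\delta$ is a root, then $\la\gamma-\delta,\beta^\vee\ra\ge2$, so $\gamma-\delta=\beta$. We can therefore clear these coordinates one at a time.
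\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\theta=\theta_{G,L}$ and $\phi=\phi_f$. Theorem \ref{realize} gives $\theta^{N,\psi_\beta}=\mW_\beta$. By Lemma \ref{abelian}, \eqref{model} and the product formula, $\theta^{V,\psi_y}(f)=\iota(\phi)(y)$ for $y\in Y(F)$. The other non-trivial coefficients vanish. Expanding along $V/[V,V]$, we obtain
\begin{equation}\label{expand}
\theta^{[V,V]}=\theta_Y\circ\iota+\theta^V.
\end{equation}
This identity also holds for $A$-pairs.

Since $\Delta_F^{d/2}\xi(-d)=\zeta(-d)$ and $\theta_{G_1,M_1}=\Delta_F^{(d-1)/2}\vartheta_{G_1}$, Proposition \ref{constant} and \eqref{p} give
\[
\theta^V=p_Y\circ\iota+\Delta_F^{1/2}\,\theta_{G_1,M_1}\circ\mB.
\]
This proves (2).

For an $H$-pair, expand $\theta$ along the abelian group $V^+$. The characters trivial on $[V,V]=N_{\alpha_0}$ contribute $\theta^{[V,V]}$. By \eqref{orbit}, each remaining character is $\chi(u)=\psi_\beta(\sigma xux^{-1}\sigma^{-1})$ for a unique $x\in X(F)$. By invariance and Lemma \ref{enlarge},
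\[
\theta^{V^+,\chi}(f)=\theta^{A_\beta,\psi_\beta}(\sigma xf)=\mW_\beta(\sigma xf)=\phi(x).
\]
So $\theta=\theta_X+\theta^{[V,V]}$, which proves (3).

Finally, let $\lambda$ be the difference of two functionals as in (1). By Lemma \ref{enlarge}, $\lambda^{A_\beta,\psi_\beta}=\lambda^{V,\psi_{y_0}}=0$. By \eqref{orbit}, all coefficients of $\lambda$ along $A_\beta$ that are non-trivial on $N_\beta$ vanish. Thus $\lambda$ is $N_\beta(\A)$-invariant. Conjugating by $G(F)$, we see that $\lambda$ is invariant under all root groups, hence under each $G(F_v)$. As $\Pi_v$ is irreducible and non-trivial, $\lambda=0$.
\end{proof}

\section{The pairs of type $A$}
Let $G=SL_n$, where $n=m+m'$ and $m,m'\ge2$, and let $b$ be the $m$-th simple root. Then $X$ consists of the tensors $x\otimes y$ of non-zero row vectors of lengths $m$ and $m'$. Such a tensor takes the value $xuy^{t}$ on $\left(\begin{smallmatrix}1&u\\0&1\end{smallmatrix}\right)\in V$. In this section, adelic Schwartz functions are finite sums of factorizable ones. For such a function $\Phi$ on $\A^m\times\A^{m'}$ put
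\[
\phi_\Phi(x\otimes y)=\int_{\A^\times}\Phi(tx,t^{-1}y)\,d^\times t.
\]
For a Schwartz function $\varphi$ on $\A^k$ we use the Epstein zeta integral
\[
Z(\varphi,s)=\int_{F^\times\backslash\A^\times}\sum_{x\in F^k\setminus0}\varphi(tx)\,|t|^s\,d^\times t.
\]
By Poisson summation it is meromorphic and satisfies $Z(\varphi,s)=Z(\hat\varphi,k-s)$. Its only possible real poles are $0$ and $k$.

\begin{Thm}\label{typeA}
The space $\mS(X(\A))$ consists of the functions $\phi_\Phi$, and
\[
\theta_{G,L}(\phi_\Phi)=\theta_X(\phi_\Phi)+\lim_{s\to0}\Big(Z\big(\Phi(\cdot,0),s\big)+Z\big(\Phi(0,\cdot),-s\big)\Big).
\]
\end{Thm}
\begin{proof}
Write $\Phi(x,y)=\int\Psi(x,z)\psi(-zy^t)\,dz$, and let $G$ act on $\Psi$ by right translation.

We first work over $F_v$. Let $\delta$ be the last simple root. Then $I'(\mu_\delta)$ is the space of smooth functions on $F_v^n\setminus0$ homogeneous of degree $-m'$. Its contragredient is the space of degree $-m$. This is the space $I'(\mu_\delta)$ for $G$ marked by the $m'$-th root. By Proposition \ref{embed}, every non-zero subrepresentation of the contragredient contains the spherical vector. The annihilator of $j_\delta\Pi_v$ does not contain it, so $j_\delta\Pi_v=I'(\mu_\delta)$. By \eqref{radon}, the map
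\[
\Psi\mapsto f_\Psi,\qquad f_\Psi(g)=\int_{F_v^{m'}}\Psi((0,z)g)\,dz,
\]
is therefore a surjection onto $\Pi_v$.

Apply Lemma \ref{rankone}(2), with $s=0$, to the Schwartz function
\[
(z_0,z_1)\mapsto\int\Psi(0,\dots,0,z_0,z_1,\dots,z_{m'})\,dz_2\cdots dz_{m'}.
\]
It gives $\mW_b(f_\Psi)=c\,\phi_\Phi(y_0)$ with $c\neq0$. An element $(g_1,g_2)\in L$ sends $\Phi$ to $|\det g_1|\Phi(xg_1,y(g_2^t)^{-1})$, in agreement with \eqref{Paction}. So $\Psi\mapsto\phi_\Phi$ is a $G(F_v)$-map onto $\mS(X(F_v))$. For almost all $v$ it takes $1_{\mathcal O_v^n}$ to $\phi_{f^0_v}$. This proves the first assertion.

Globally, the functional $\Psi\mapsto Z(\Psi,m')$ is $G(F)$-invariant. Apply Poisson summation in $z$ to the terms of $\sum\Psi(tx,tz)$ with $x\ne0$. For $\Re s\gg0$ we get
\[
Z(\Psi,m'+s)=\int_{F^\times\backslash\A^\times}\sum_{x\ne0,\,y\ne0}\Phi(tx,t^{-1}y)|t|^sd^\times t+Z(\Phi(\cdot,0),s)+Z(\Psi(0,\cdot),m'+s).
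\]
The first term on the right is entire and equals $\theta_X(\phi_\Phi)$ at $s=0$. The last term equals $Z(\Phi(0,\cdot),-s)$. So the limit in the theorem exists, and the right side of the asserted formula is $Z(\Psi,m')$.

The group $V(\A)$ multiplies $\Phi$ by $\psi(xuy^t)$, and so it fixes that limit. By \eqref{expand}, the difference $\lambda(\Psi)=Z(\Psi,m')-\theta_{G,L}(\phi_\Phi)$ is invariant under $V(\A)$ as well as $G(F)$. It is thus invariant under $SL_n(F_v)$ for a finite place $v$. As a functional of $\Psi_v$, it is then a combination of $\Psi_v(0)$ and $\int\Psi_v$. Replacing $\Psi_v$ by $\Psi_v(t\,\cdot)$ multiplies these two by $1$ and $|t|^{-n}$, but it multiplies $\lambda$ by $|t|^{-m'}$. Hence $\lambda=0$.
\end{proof}

\section{Transition between models}
Let $(G,L)$ and $(G,L')$ be two pairs with the same marked group and with parameters $d$ and $d'$. Let $\mathcal T:\mS(X(\A))\to\mS(X'(\A))$ be the $G(\A)$-isomorphism that matches the normalized spherical vectors.

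\begin{Cor}
$\theta_{G,L}=\Delta_F^{(d-d')/2}\,\theta_{G,L'}\circ\mathcal T$.
\end{Cor}
\begin{proof}
The map $\mathcal T$ is the identity on $\Pi$, so this follows from Definition \ref{deftheta}.
\end{proof}

This gives the three constants of \cite[Theorem 8.1]{GK}, provided the two Levi subgroups are labelled as in the proof given there. The statement there lists them in the opposite order.

\section{Automorphic functionals for $D_n,E_6,E_7,E_8$}

\subsection{The full expansion}
Start with an $S$-pair or $H$-pair $(G_0,L_0)=(G,L)$. Iterating the passage to $(G_1,M_1)$ gives pairs $(G_k,L_k)$ with cones $Y_k$, for $0\le k\le d$. Put $\mB^{(0)}=\iota$. For $k\ge1$ let $\mB^{(k)}$ be the composite of the first $k$ boundary maps. Applying Theorem \ref{main} $d$ times gives the following.

\begin{Thm}\label{expansion}
Let $\epsilon=1$ for an $H$-pair and $\epsilon=0$ for an $S$-pair. Over every global field,
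\[
\theta_{G,L}=\epsilon\,\theta_X+\sum_{k=0}^{d-1}\Delta_F^{k/2}\,(\theta_{Y_k}+p_{Y_k})\circ\mB^{(k)}+\Delta_F^{d/2}\,\theta_{G_d,L_d}\circ\mB^{(d)},
\]
and the last functional is given by Theorem \ref{typeA}.
\end{Thm}

The table lists the dimensions of the vector spaces spanned by $Y_0,\dots,Y_{d-1}$, and the parameters of the final $A$-pair.
\[
\begin{array}{|c|c|c|c|c|}\hline
(G,L)&\text{kind}&d&\text{dimensions}&(m,m')\\\hline
(D_n,D_{n-1})&S&n-3&2n-2,\,2n-4,\dots,6&(2,2)\\
(D_n,A_{n-1})&S&1&n(n-1)/2&(n-2,2)\\
(E_6,D_5)&S&2&16,\,10&(3,2)\\
(E_7,E_6)&S&3&27,\,16,\,10&(3,2)\\
(E_6,A_5)&H&1&20&(3,3)\\
(E_7,D_6)&H&2&32,\,15&(4,2)\\
(E_8,E_7)&H&4&56,\,27,\,16,\,10&(3,2)\\\hline
\end{array}
\]

\subsection{A summation formula for $E_7$}
For the pair $(E_7,E_6)$, $X$ is the cone of rank one elements in the split exceptional Jordan algebra. Let $\mathcal F$ be the action on $\mS(X(\A))$ of a rational representative of $-1\in W$. Put $p'_X=\Delta_F^{1/2}\theta_{E_6,D_5}\circ\mB$; this functional is made explicit by Theorem \ref{expansion}.

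\begin{Cor}
For $\phi\in\mS(X(\A))$ and every square $t\in\A^\times$,
\begin{multline*}
\sum_{x\in X(F)}\phi(tx)+p_X(\phi)+|t|^{-3}p'_X(\phi)\\
=|t|^{-12}\Big(\sum_{x\in X(F)}\mathcal F\phi(t^{-1}x)+p_X(\mathcal F\phi)+|t|^{3}p'_X(\mathcal F\phi)\Big).
\end{multline*}
\end{Cor}
\begin{proof}
Let $t=r^2$, and let $z\in T(\A)$ be the value at $r$ of twice the fundamental coweight of $\beta$. Then $z$ is central in $L(\A)$, with $\beta(z)=t$ and $\omega_\beta(z)=r^3$. By \eqref{Paction}, $(z\phi)(x)=|t|^6\phi(tx)$. By \eqref{p} and \eqref{Bformula}, dilation by $t$ fixes $p_X$ and multiplies $\mB$ by $|t|^{-3}$. Since $\mathcal Fz=z^{-1}\mathcal F$, we have $\theta_{G,L}(z\phi)=\theta_{G,L}(z^{-1}\mathcal F\phi)$. Expand both sides by Theorem \ref{main}(2).
\end{proof}

\end{document}
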